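\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{remark}[theorem]{\sc Remark}

\begin{document}

\title[Virtually procyclic centralizers]
{Virtually procyclic centralizers in profinite groups: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shumyatsky and Zalesskii proved that a profinite group whose nontrivial elements have virtually procyclic centralizers is virtually pro-$p$ or virtually procyclic. They also proved a companion theorem, in which the elements of finite order are required to have virtually torsion-free centralizers instead. We obtain both results by one short argument (Theorem \ref{common}). It uses neither the classification of finite simple groups, nor the odd order theorem, nor Zelmanov's theorem on compact torsion groups.
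\end{abstract}

\maketitle

\section{Introduction}

A restriction on all centralizers in a profinite group often leads to a dichotomy: up to finite index, the group either involves a single prime or resembles its own centralizers. This was established for abelian centralizers by Shumyatsky, Zalesskii and Zapata \cite{ca}, and for pronilpotent ones by Shumyatsky \cite{cn}. Motivated by the behaviour of centralizers in hyperbolic groups, Shumyatsky and Zalesskii \cite{sz} obtained two further results of this kind.

\begin{theorem}\label{first} Assume that in a profinite group $G$ all nontrivial elements have virtually torsion-free centralizers and all elements of infinite order have virtually procyclic centralizers. If $G$ is not virtually pro-$p$ for any prime $p$, then it has an open torsion-free procyclic subgroup.
\end{theorem}

\begin{theorem}\label{second} Assume that all nontrivial elements of a profinite group $G$ have virtually procyclic centralizers. If $G$ is not virtually pro-$p$ for any prime $p$, then it has an open procyclic subgroup.
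\end{theorem}

In \cite{sz} the problem is first reduced to prosoluble groups. This step uses the classification of finite simple groups, the Feit--Thompson theorem and Zelmanov's theorem on compact torsion groups. The two theorems are then treated separately, by means of basis normalizers and bounds for the Fitting height, among them Thompson's theorem on coprime automorphisms. Subsequent papers deal with centralizers of bounded rank \cite{rank} or of bounded derived length \cite{sol}. They also rely on deep results about finite groups, and they assume a uniform bound which is not available here.

The purpose of this note is to prove both theorems using only Sylow theory, coprime action, Schur's theorem on centre-by-finite groups, and the fact that character degrees divide the order of a finite group. We work with a condition that follows from the hypothesis of either theorem.

\begin{enumerate}
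\item[(C)] For each $1\neq x\in G$, either $C_G(x)$ is virtually procyclic, or $x$ has finite order and $C_G(x)$ is virtually torsion-free.
\end{enumerate}

\begin{theorem}\label{common} A profinite group satisfying {\rm (C)} is virtually procyclic or virtually pro-$p$ for some prime $p$.
\end{theorem}

There is no reduction to prosoluble groups and no induction. If at most one prime has infinite Sylow subgroups, a dimension count gives an element centralizing Sylow subgroups for almost all primes, and this leads to an open centralizer. If two primes have infinite Sylow subgroups, the Frattini argument shows that the Sylow subgroups of $G''$ are finite, so the first case applies to $G''$.

Several ingredients are adapted from \cite{sz}, although none of its results is assumed. Lemma \ref{derived} is \cite[Lemma 2.6]{sz}, and Lemma \ref{bounded} corresponds to \cite[Remarks 3.1 and 3.2]{sz}; for an elementary argument of the latter type see \cite[Lemma 2.1]{cp}. Lemma \ref{action} is a variant of \cite[Lemmas 3.3 and 3.4]{sz} with a shorter proof. The ideas of studying the centralizers of the powers $a^{n!}$ and of collecting finite second derived subgroups come from there. Lemma \ref{sylow} follows the Frattini argument of \cite[Lemma 3.5]{sz}, with Zelmanov's theorem replaced by a fixed-point observation that also appears in \cite[Lemma 3.1]{rank} and \cite[Lemma 2.4]{sol}. The main new points are the proof of Lemma \ref{one} and its application to $G''$ in Lemma \ref{two}.

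\section{Preliminaries}

Subgroups of profinite groups are closed unless called abstract, and generation is topological. A profinite group has a property virtually if some open subgroup has it. We write $\pi(G)$ for the set of primes dividing the order of $G$, and ``almost all'' means ``all but finitely many''. We use freely that the automorphism group of a procyclic group is abelian and that the automorphism group of $\mathbb Z_p$ is virtually pro-$p$ (see \cite[Section 4.4]{rz}). Schur's theorem \cite[10.1.4]{rob} states that a group whose centre has finite index has finite derived subgroup.

We need the following standard properties of coprime action. For finite groups see \cite[Theorems 6.2.2 and 5.3.16]{go}; the profinite versions are obtained by taking inverse limits. The acting group is assumed prosoluble, so the odd order theorem is not involved.

\begin{lemma}\label{coprime} Let $A$ and $H$ be subgroups of coprime orders in a profinite group, where $A$ is prosoluble and normalizes $H$.
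\begin{enumerate}
\item[(i)] If $N$ is an $A$-invariant normal subgroup of $H$ and $A$ acts trivially on $H/N$, then $H=NC_H(A)$.
\item[(ii)] The subgroup $[H,A]$ is normal in $H$, and we have $H=[H,A]C_H(A)$ and $[H,A,A]=[H,A]$.
\item[(iii)] For every prime $r$, some Sylow $r$-subgroup of $H$ is normalized by $A$.
\item[(iv)] If $H$ is a finite group of prime power order and $A$ is noncyclic of order $t^2$ for a prime $t$, then $H$ is generated by the subgroups $C_H(a)$ with $1\neq a\in A$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{linear} Let a finite soluble group $F$ act on a $d$-generator finite $s$-group $S$, where the prime $s$ does not divide $|F|$. If all prime divisors of $|F|$ exceed $d$, then $F'$ acts trivially on $S$.
\end{lemma}
\begin{proof} View $S/\Phi(S)$ as an $\mathbb F_sF$-module and extend scalars to the algebraic closure. By Maschke's theorem the result is a direct sum of irreducible modules. Their dimensions are at most $d$ and divide $|F|$ (see \cite[Theorems 3.11 and 15.13]{isaacs}), so they all equal $1$. Thus $F'$ acts trivially on $S/\Phi(S)$, and hence on $S$ by Lemma \ref{coprime} (i).
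\end{proof}

\begin{lemma}\label{derived} If $K$ is virtually procyclic, then $K''$ is finite.
\end{lemma}
\begin{proof} An open normal procyclic subgroup of $K$ has abelian automorphism group and so is centralized by $K'$. Now apply Schur's theorem to $K'$.
\end{proof}

\begin{lemma}\label{automizer} Let $G$ be a profinite group with virtually procyclic Sylow $r$-subgroups, and let $R\cong\mathbb Z_r$ be a subgroup of $G$. Then $N_G(R)/C_G(R)$ is finite.
\end{lemma}
\begin{proof} The quotient embeds in the automorphism group of $\mathbb Z_r$, so it is virtually pro-$r$. Its Sylow $r$-subgroups are finite, because $R\leq C_G(R)$ and $R$ is open in a Sylow $r$-subgroup of $N_G(R)$.
\end{proof}

\section{Auxiliary results}

For the rest of the paper $G$ denotes a profinite group satisfying (C). Note that every subgroup of $G$ satisfies (C) as well.

\begin{remark}\label{local} Let $1\neq x\in G$. Then $C_G(x)$ has an open normal subgroup which is torsion-free or procyclic. This has two immediate consequences.
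\begin{enumerate}
\item[(i)] For every prime $p$, some open subgroup of $C_G(x)$ contains no element of order $p$.
\item[(ii)] For almost all primes $p$, the finite $p$-subgroups of $C_G(x)$ are cyclic.
\end{enumerate}
\end{remark}

A family of subgroups is called directed if any two of its members lie in a common member.

\begin{lemma}\label{bounded} Let $p$ be a prime. If all members of a directed family of subgroups of $G$ have finite Sylow $p$-subgroups, then the orders of these Sylow subgroups are bounded.
\end{lemma}
\begin{proof} Otherwise Sylow's theorem gives an infinite chain $1<P_1<P_2<\cdots$ of finite $p$-subgroups. Let $D$ be the abstract group $\bigcup_iP_i$. By Remark \ref{local} (i), $C_D(x)$ is finite whenever $1\neq x\in D$. Fix $1\neq x\in P_1$. The nontrivial groups $Z(P_i)$ all lie in the finite group $C_D(x)$, so some $z\neq1$ belongs to infinitely many of them. Then $D=C_D(z)$ is finite, a contradiction.
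\end{proof}

\begin{lemma}\label{action} Let $Q$ be a pro-$q$ subgroup of $G$ normalized by an infinite procyclic pro-$q'$ subgroup $A$. Then some element of infinite order in $A$ centralizes $Q$. In particular, $Q$ is virtually procyclic.
\end{lemma}
\begin{proof} Write $A=\langle a\rangle$, and put $A_n=\langle a^{n!}\rangle$ and $Q_n=C_Q(A_n)$. By (C), the terms of the chain $Q_1\leq Q_2\leq\cdots$ are virtually procyclic. Any open normal subgroup $N$ of $G$ contains some $A_n$, and then $Q=(Q\cap N)Q_n$ by Lemma \ref{coprime} (i). Hence $\bigcup_nQ_n$ is dense in $Q$.

An infinite subgroup of a virtually procyclic pro-$q$ group is open. So there is $m$ such that $Q_m$ is open in $Q_n$ for all $n\geq m$; if all the $Q_n$ are finite, any $m$ will do. Put $B=A_m$.

We claim that $[Q_n,B]$ is finite for $n\geq m$. Let $Z$ be an open normal subgroup of $Q_n$ contained in $Q_m$, and let $L$ be the centralizer of $Z$ in $Q_nB$. Then $L$ is normal in $Q_nB$ and contains $B$, so it contains $[Q_n,B]$. The open subgroup $ZA_n$ of $Q_nB$ centralizes $L$, whence $L'$ is finite by Schur's theorem. Since $[Q_n,B]=[Q_n,B,B]\leq L'$, the claim follows.

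By Lemma \ref{bounded} the ascending chain of finite $q$-groups $[Q_n,B]$ stabilizes, and by density its last term is $[Q,B]$. Thus $[Q,B]$ is finite and is centralized by an open subgroup of $B$. A generator of that subgroup has infinite order and centralizes $Q=[Q,B]C_Q(B)$.
\end{proof}

\section{Theorem \ref{common}}

We begin with groups having infinite Sylow subgroups for at most one prime.

\begin{lemma}\label{one} Suppose that $\pi(G)$ is infinite and that, for some prime $p$, the Sylow $r$-subgroups of $G$ are finite for all $r\neq p$. Then $G$ is virtually procyclic.
\end{lemma}
\begin{proof} If $\sigma$ is a finite set of primes not containing $p$, then $G$ has an open normal pro-$\sigma'$ subgroup. This subgroup contains the Sylow $r$-subgroups of $G$ for almost all $r$. Hence Lemma \ref{coprime} (iii) yields the following.
\begin{enumerate}
\item[$(*)$] Each finite soluble $p'$-subgroup of $G$ normalizes a Sylow $r$-subgroup of $G$ for almost all primes $r$.
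\end{enumerate}

\smallskip
\emph{Step 1. There is $d$ such that, for almost all $r$, the Sylow $r$-subgroups of $G$ are $d$-generator.}

If the Sylow $t$-subgroups are cyclic for all odd primes $t\neq p$, take $d=1$. Otherwise $G$ contains a noncyclic subgroup $E$ of order $t^2$ for some prime $t\neq p$, since every noncyclic finite $t$-group of odd order has such a subgroup \cite[Theorem 5.4.10]{go}. By $(*)$ and Remark \ref{local} (ii), for almost all $r$ the group $E$ normalizes a Sylow $r$-subgroup $R$ such that $C_R(e)$ is cyclic for every $1\neq e\in E$. As $E$ has $t+1$ subgroups of order $t$, Lemma \ref{coprime} (iv) shows that we can take $d=t+1$.

\smallskip
\emph{Step 2. Some nontrivial $p'$-element $x$ of finite order centralizes a Sylow $r$-subgroup of $G$ for almost all $r$.}

Choose $u\in G$ of prime order $q>\max\{d,p\}$. If $x=u$ is not suitable, then by $(*)$ there is a prime $r>q$ and a Sylow $r$-subgroup $R$ which is normalized but not centralized by $u$. The group $F=R\langle u\rangle$ is a nonabelian finite soluble $p'$-group, and both prime divisors of its order exceed $d$. For almost all primes $s$ it normalizes a $d$-generator finite Sylow $s$-subgroup of $G$, which is centralized by $F'$ according to Lemma \ref{linear}. So any nontrivial $x\in F'$ is suitable.

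\smallskip
\emph{Step 3. Some element of infinite order has open centralizer.}

The group $C_G(x)$ contains elements of infinitely many prime orders, so it is not virtually torsion-free. By (C) it is virtually procyclic. Let $\sigma$ consist of the primes $r\neq p$ which divide the order of $x$ or for which $x$ centralizes no Sylow $r$-subgroup of $G$. This set is finite, so we can choose an open normal pro-$\sigma'$ subgroup $U$ of $G$ such that $C=C_U(x)$ is procyclic. Then $x$ acts coprimely on $U$, and $C$ contains a Sylow $r$-subgroup of $U$ for every $r\neq p$. Consequently $U=CP$, where $P$ is an $x$-invariant Sylow $p$-subgroup of $U$.

For $c\in C$ and $g\in P$ we have $[cg,x]=[g,x]\in P$. Therefore $[U,x]$ is a normal pro-$p$ subgroup of $U$. The Hall $p'$-subgroup of $C$ is procyclic, and it is infinite because $\pi(U)$ is. By Lemma \ref{action} it contains an element $a$ of infinite order centralizing $[U,x]$. Since $C$ is abelian, $a$ centralizes $U=[U,x]C$.

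\smallskip
By (C) the open subgroup $C_G(a)$ is virtually procyclic, and hence so is $G$.
\end{proof}

We turn to the remaining case. Given a Sylow $q$-subgroup $Q$ and an open normal subgroup $N$ of $G$, put $$K_N=N_G(Q\cap N).$$ The Frattini argument gives $G=NK_N$. Moreover $K_N\leq K_M$ whenever $M\leq N$, so the subgroups $K_N$ form a directed family.

\begin{lemma}\label{sylow} If $G$ has infinite Sylow subgroups for at least two primes, then all its Sylow subgroups are virtually procyclic.
\end{lemma}
\begin{proof} Let $Q$ be an infinite Sylow $q$-subgroup, and let $p\neq q$ be a prime for which the Sylow $p$-subgroups of $G$ are infinite. The group $K_N$ maps onto $G/N$, and the Sylow $p$-subgroups of these quotients have unbounded order. By Lemma \ref{bounded}, some $K_N$ has an infinite Sylow $p$-subgroup $P$.

Put $Q_0=Q\cap N$ and choose an open normal subgroup $M$ of $G$ not containing $Q_0$. The group $P\cap M$ acts trivially on $Q_0/(Q_0\cap M)\neq1$, so by Lemma \ref{coprime} (i) it centralizes a nontrivial element of $Q_0$. By Remark \ref{local} (i) the infinite pro-$p$ group $P\cap M$ is virtually torsion-free, and thus contains a subgroup $A\cong\mathbb Z_p$. Since $A$ normalizes $Q_0$, Lemma \ref{action} shows that $Q_0$, and with it $Q$, is virtually procyclic.
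\end{proof}

\begin{lemma}\label{two} If $G$ has infinite Sylow subgroups for at least two primes, then $G$ is virtually procyclic.
\end{lemma}
\begin{proof} Replacing $G$ by an open subgroup, we may assume that $G$ is either torsion-free or not virtually torsion-free. In both cases (C) shows that it suffices to find a nontrivial element with open centralizer. In particular, we may assume that $G$ has no nontrivial finite normal subgroup.

By Lemma \ref{sylow} all Sylow subgroups of $G$ are virtually procyclic. Fix an infinite Sylow $q$-subgroup $Q$, and let $N$ range over the open normal subgroups of $G$ so small that $Q\cap N\cong\mathbb Z_q$. By (C) and Lemma \ref{automizer} each $K_N$ is virtually procyclic. Hence, by Lemma \ref{derived}, the subgroups $K_N''$ form a directed family of finite groups. For each prime $r$, Lemma \ref{bounded} bounds the order of the Sylow $r$-subgroups of $$K_N''N/N=G''N/N$$ independently of $N$. Thus all Sylow subgroups of $G''$ are finite.

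If $\pi(G'')$ is finite, then so is $G''$; otherwise $G''$ is virtually procyclic by Lemma \ref{one}. In either case the normal subgroup $(G'')''$ is finite by Lemma \ref{derived}, and hence trivial. So $G$ is soluble and has a nontrivial abelian normal pro-$r$ subgroup $R$ for some prime $r$. Since $R$ is virtually procyclic, its torsion subgroup is a finite normal subgroup of $G$ and must be trivial. Therefore $R\cong\mathbb Z_r$, and $C_G(R)$ is open by Lemma \ref{automizer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{common}] By Lemma \ref{two} we may assume that there is a prime $p$ such that the Sylow $r$-subgroups of $G$ are finite for all $r\neq p$. If $\pi(G)$ is infinite, Lemma \ref{one} applies. If $\pi(G)$ is finite, choose an open normal subgroup meeting trivially a Sylow $r$-subgroup for each $r\in\pi(G)\setminus\{p\}$. This subgroup is pro-$p$.
\end{proof}

It remains to deduce the two theorems of Shumyatsky and Zalesskii. Theorem \ref{second} is a special case of Theorem \ref{common}. If $G$ is as in Theorem \ref{first} and is not virtually pro-$p$ for any $p$, then Theorem \ref{common} provides an open procyclic subgroup $Z$, necessarily infinite. As $Z$ lies in the centralizer of its generator, it has an open torsion-free subgroup. That subgroup is procyclic and open in $G$, which proves Theorem \ref{first}.

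\begin{thebibliography}{99}

\bibitem{go} D. Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, New York, 1980.

\bibitem{isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{rz} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, 2nd ed., Springer, Berlin, 2010.

\bibitem{rob} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.

\bibitem{cn} P. Shumyatsky, \emph{Profinite groups with pronilpotent centralizers}, arXiv:1809.04462.

\bibitem{cp} P. Shumyatsky, \emph{Profinite groups in which many elements have prime power order}, arXiv:2001.01263.

\bibitem{rank} P. Shumyatsky, \emph{On profinite groups in which centralizers have bounded rank}, arXiv:2004.05977.

\bibitem{sol} P. Shumyatsky and A. Thillaisundaram, \emph{Profinite groups with soluble centralisers}, arXiv:2405.20964.

\bibitem{sz} P. Shumyatsky and P. Zalesskii, \emph{Profinite groups in which centralizers are virtually procyclic}, arXiv:1910.04838.

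\bibitem{ca} P. Shumyatsky, P. Zalesskii and T. Zapata, \emph{Profinite groups in which centralizers are abelian}, arXiv:1807.02429.

\end{thebibliography}

\end{document}
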